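\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Admissibility and semipositivity]
{A short proof of admissibility and semipositivity for simple normal crossing pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\bH}{\mathbb H}
\newcommand{\bG}{\mathbb G}
\newcommand{\lo}{{}^{l}}
\newcommand{\up}{{}^{u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
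We give a short proof of the theorem of Fujino and Fujisawa on families of
simple normal crossing pairs. It covers the admissibility of the variation of
mixed Hodge structure, the description of the higher direct images as canonical
extensions for arbitrary local monodromy, and the semipositivity. One elementary
lemma on spectral sequences carries all three from the pure case to the mixed case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a projective surjective morphism of smooth varieties which is
smooth outside a simple normal crossing divisor on $Y$. Then
$R^if_*\omega_{X/Y}$ is a canonical extension of a Hodge bundle, and it is
semipositive when $Y$ is complete and the local monodromies are unipotent
(cf.~\cite[Theorem 5]{Kw1}, \cite[Theorem 2.6]{Ko2}, \cite[Theorem 1]{N}).
Fujino \cite{Fn} added a boundary divisor, and Fujino and Fujisawa \cite{FF1}
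allowed $X$ to be reducible. We give a short proof of their main result.

\begin{thm}[{cf.~\cite[Theorems 7.1 and 7.3]{FF1}}]\label{main}
Let $(X,D)$ be a simple normal crossing pair with $D$ reduced, $Y$ a smooth
algebraic variety, and $f:X\to Y$ a projective surjective morphism. Let
$Y^*=Y\setminus\Sigma$, where $\Sigma$ is a simple normal crossing divisor.
Suppose that each stratum of $(X,D)$ dominates $Y$ and is smooth over $Y^*$.
Put $d=\dim X-\dim Y$ and
\[
\bV^k=\bigl(R^k(f|_{X\setminus D})_!\bQ_{X\setminus D}\bigr)\big|_{Y^*}.
\]
Then the following hold for all $k$ and $i$.
\begin{itemize}
\item[(1)] $\bV^k$ underlies an admissible graded polarizable variation of
$\bQ$-mixed Hodge structure.
\item[(2)] $R^kf_*\cO_X(-D)$ is locally free and isomorphic to
$\Gr_F^0(\lo\bV^k)$, where $\lo\bV^k$ is the lower canonical extension.
\item[(3)] $R^if_*\omega_{X/Y}(D)$ is locally free and isomorphic to
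$(\Gr_F^0(\lo\bV^{d-i}))^*$, which is the upper canonical extension of
$(\Gr_F^0(\bV^{d-i}\otimes\cO_{Y^*}))^*$.
\item[(4)] If $Y$ is complete and $\bV^{d-i}$ has unipotent local monodromies
around $\Sigma$, then $R^if_*\omega_{X/Y}(D)$ is semipositive.
\end{itemize}
\end{thm}

The proof in \cite{FF1} obtains (1) from El Zein's filtered mixed Hodge
complexes \cite{E}. For (2) and (3) it uses Kashiwara's extension theorem for
admissible variations \cite{Ks}, a torsion-free theorem and partial resolutions
for reducible varieties, an induction by blowing up $Y$, and a covering argument.
For (4) it studies the variations induced on the strata of $\Sigma$.
Kawamata \cite{Kw2} treats local freeness and (4) under stronger hypotheses.
The proof of Fujino, Fujisawa, and Saito \cite{FFS} rests on mixed Hodge modules.
The work closest to ours is \cite{FF3}, which proves analytic versions of (2),
(3), and (4) by means of a weight spectral sequence. For admissibility it
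appeals to the argument of \cite{FF1} (see \cite[Remark 1.2]{FF3}).

\begin{say}[Quoted results]
Apart from foundational material (resolution, duality, and the Hodge theory of
smooth projective families), we use the following:
\begin{itemize}
\item Deligne's $E_2$-degeneration theorem, for a single fiber;
\item the nilpotent orbit theorem, the curvature formula, and the logarithmic
bound for the Hodge norm, all for pure variations;
\item Steenbrink's theorem on a one-parameter degeneration of smooth varieties;
\item Koll\'ar's torsion-free theorem for smooth varieties;
\item Demailly's criterion for nefness.
\end{itemize}
Each is stated where it is needed. We use neither mixed Hodge modules nor
filtered mixed Hodge complexes, no theorem on admissible variations, and no
birational geometry of reducible varieties. The case of Theorem \ref{main} in
which $X$ is smooth and $D=0$ is proved here as well.
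\end{say}

\begin{say}[Outline of the proof]
The strata give a Mayer--Vietoris spectral sequence whose $E_1$-page consists of
complexes of polarizable pure variations. These complexes split, so every
additive functor commutes with their cohomology. It follows that a filtration
which is functorial for pure variations, and is realized by subcomplexes on the
strata, lifts to the abutment (Lemma \ref{key}).

Applied to the Hodge filtration, this gives one condition for admissibility.
Our main observation is that the same lemma gives the other one. We apply it to
the \emph{d\'ecalage} of Steenbrink's weight filtration, taken on each stratum
before forming the total complex, and the result is the relative monodromy
filtration. No mixed Hodge structure on the limit of $\bV^k$ has to be constructed.

In the pure case, the sections of the extended bundle $\Gr_F^0$ have locally
bounded Hodge norm. This one fact yields both the semipositivity and the theorem
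of Koll\'ar and Nakayama. The spectral sequence then gives local freeness and
(4), and the isomorphism in (2) is checked on discs transversal to $\Sigma$.
\end{say}

\begin{say}[Sources of the ideas]
Reducing local freeness and semipositivity to the pure case by a weight spectral
sequence is the method of \cite{Kw2}, \cite[Corollary 1]{FFS}, and
\cite[Theorem 1.4]{FF3}; the last two use the splitting of $d_1$.
Lemma \ref{key} (iv) is an easy case of Deligne's lemma on two filtrations.
D\'ecalage is also due to Deligne \cite[1.3]{D2}, and it underlies Beilinson's
convention for weights on Hodge complexes \cite{Be}. The use of Steenbrink's
complex for admissibility goes back to \cite{SZ} and \cite{E}. Lemma
\ref{bounded} and Proposition \ref{nef} follow Brunebarbe \cite{Br} and
Fujino--Fujisawa \cite{FF2}. The description of direct images by square
integrability comes from \cite{Kw1} (see also \cite{ShZ}), and the reduction of
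higher direct images to direct images by hyperplane sections is an idea of
Koll\'ar \cite{Ko1,Ko2}.
\end{say}

Section \ref{s2} fixes definitions, and Section \ref{s3} contains two lemmas on
filtered complexes. We prove (1) in Section \ref{s4}. Section \ref{s5} treats
the pure case and is independent of Sections \ref{s3} and \ref{s4}.
Section \ref{s6} completes the proof.

\begin{notation}
The ground field is $\bC$. Sheaves are taken in the classical topology, which is
harmless for proper direct images by GAGA. We write $\Delta$ for a disc with
coordinate $t$, shrunk when necessary, and put $\Delta^*=\Delta\setminus\{0\}$.
The fiber at $0$ of a vector bundle $\cE$ on $\Delta$ is $\cE(0)$. A vector
bundle $\cE$ on a complete variety is \emph{semipositive} if
$\cO_{\mathbb P(\cE)}(1)$ is nef. This property is stable under extensions.
\end{notation}

\section{Preliminaries}\label{s2}

\begin{defn}[Simple normal crossing pairs]
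Let $X$ be equidimensional and $D$ a reduced divisor on $X$. We call $(X,D)$ a
\emph{simple normal crossing pair} if, Zariski locally at each point, $X$ embeds
in a smooth variety as $(x_1\cdots x_a=0)$ with $D=(y_1\cdots y_b=0)|_X$, where
the $x_i$ and $y_j$ form part of a regular system of parameters. A
\emph{stratum} is an irreducible component of an intersection of one or more of
the irreducible components of $X$ and $D$.
\end{defn}

Let $T_1,\dots,T_N$ be the irreducible components of $X$ together with those of
$D$. Let $\mathcal I$ be the set of all $I\subset\{1,\dots,N\}$ containing the
index of at least one component of $X$. Put
\[
T_I=\bigcap_{i\in I}T_i,\qquad
Z_p=\coprod_{I\in\mathcal I,\ |I|=p+1}T_I .
\]
Each $Z_p$ is a disjoint union of strata, and is smooth.

\begin{lem}\label{MV}
With the alternating sums of restrictions as differentials, $\cO_{Z_\bullet}$ is
a resolution of $\cO_X(-D)$, and $\bQ_{Z_\bullet}$ is a resolution of the
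extension by zero of $\bQ_{X\setminus D}$.
\end{lem}

\begin{proof}
Locally the $T_i$ are coordinate subspaces. For a finite family of coordinate
subspaces, the Mayer--Vietoris complex of structure sheaves resolves the
structure sheaf of the reduced union. Indeed, by flatness we may check this on
polynomials, one monomial at a time. A monomial which is nonzero on the union
contributes the cochain complex of a simplex, whose vertices are the subspaces on
which it is nonzero. The same argument applies to the stalks of the constant
sheaves. Our complexes are the kernels of the surjections from the
Mayer--Vietoris complexes of $X=\bigcup_i T_i$ onto those of $D$.
\end{proof}

\begin{say}[Canonical extensions]\label{can}
Let $\Sigma$ be a simple normal crossing divisor on a complex manifold $Y$, let
$j:Y^*\to Y$ be its complement, and let $\bV$ be a local system on $Y^*$ with
quasi-unipotent local monodromies. The \emph{lower} and \emph{upper canonical
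extensions} $\lo\bV$ and $\up\bV$ are the vector bundles extending
$\bV\otimes\cO_{Y^*}$ on which the connection is logarithmic, with the
eigenvalues of the residues in $[0,1)$ and $(-1,0]$ respectively
\cite[II.5]{D1}. They are exact in $\bV$, they agree for unipotent monodromies,
and $(\lo\bV)^*=\up(\bV^*)$. A filtration $F$ on $\bV\otimes\cO_{Y^*}$ is extended
by intersecting with $j_*F$. Any extension of $F$ by subbundles equals this one.

Locally write $\Sigma=(t_1\cdots t_r=0)$. Let $\kappa$ be a covering $t_i=s_i^m$
($i\le r$), with group $\Gamma$, which makes the monodromies unipotent.
Comparing residues, we get
\begin{equation}\label{kummer}
\lo\bV=\bigl(\kappa_*\,\lo(\kappa^*\bV)\bigr)^\Gamma,\qquad
\up\bV=\bigl(\kappa_*\,(s_1\cdots s_r)^{1-m}\,\lo(\kappa^*\bV)\bigr)^\Gamma .
\end{equation}
Both operations on the right are exact functors from $\Gamma$-equivariant vector
bundles to vector bundles.

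Let $\mathbf P_q$ be the category of polarizable variations of $\bQ$-Hodge
structure $\bH$ of weight $q$ on $Y^*$ with quasi-unipotent local monodromies and
$F^0=\bH\otimes\cO_{Y^*}$. It is abelian, and semisimple because a subvariation
has an orthogonal complement. By the nilpotent orbit theorem \cite[(4.12)]{Sc}
and \eqref{kummer}, the $F^a(\lo\bH)$ are subbundles. Hence
\[
\lambda(\bH)=\Gr_F^0(\lo\bH)=\lo\bH/F^1
\]
defines an additive functor from $\mathbf P_q$ to vector bundles on $Y$.
\end{say}

\begin{defn}[{Admissibility, cf.~\cite[(3.13)]{SZ}, \cite[1.8, 1.9]{Ks}}]\label{adm}
A graded polarizable variation of mixed Hodge structure $(\bV,W,F)$ on $\Delta^*$
is \emph{pre-admissible} if its monodromy is quasi-unipotent and the following hold.
\begin{itemize}
\item[(a)] $F$ extends to $\up\bV$ with all $\Gr_F^a\Gr^W_q(\up\bV)$ locally free.
\item[(b)] The logarithm $\mathsf N$ of the unipotent part of the monodromy has a
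\emph{relative monodromy filtration}. This is a finite filtration $M$ with
$\mathsf NM_m\subset M_{m-2}$ which induces on each $\Gr_q^W$ the monodromy
filtration centered at $q$.
\end{itemize}
A variation on a smooth Zariski open subset $Y^*$ of a variety $\overline Y$ is
\emph{admissible} if its pull-back is pre-admissible for every holomorphic map
$\gamma:\Delta\to\overline Y$ with $\gamma(\Delta^*)\subset Y^*$.
\end{defn}

\begin{rem}\label{reduce}
Pre-admissibility may be checked after a base change $t=s^m$ which makes the
monodromy unipotent. Indeed, (a) descends by \eqref{kummer}, and $\mathsf N$ is
only multiplied by $m$. The filtration in (b) is unique, so it is rational once
it exists over $\bC$. For unipotent monodromy we may therefore check (b) on
$\lo\bV(0)$, where $\mathsf N$ is $-2\pi\sqrt{-1}$ times the residue.
\end{rem}

\section{Generalities on filtered complexes}\label{s3}

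\begin{say}\label{type}
Suppose given, for each $q$, a bounded complex $\bH^{\bullet,q}$ in a semisimple
abelian category, with cohomology objects $\bG^{p,q}$. Let $\Phi$ be an additive
functor from these categories to sheaves on some space (possibly a point). We say
that a complex $C$ with a finite decreasing filtration $L$ is \emph{of type
$\Phi$} if we are given identifications
\[
(E_1^{\bullet,q}(C),d_1)=\Phi(\bH^{\bullet,q}).
\]
We say that $C$ \emph{degenerates} if $d_r=0$ for all $r\ge2$. On the cohomology
$\cH^k(C)$ we put $W_q=L^{k-q}$, so that $\Gr^W_q\cH^k(C)=E_\infty^{k-q,q}$.
\end{say}

\begin{lem}\label{key}
Let $C'\to C\to C''$ be filtered morphisms of complexes of types $\Phi'$, $\Phi$,
$\Phi''$, given on $E_1$ by natural transformations $\Phi'\to\Phi\to\Phi''$.
\begin{itemize}
\item[(i)] $E_2^{p,q}(C)=\Phi(\bG^{p,q})$. In particular
$\Gr_q^W\cH^k(C)=\Phi(\bG^{k-q,q})$ if $C$ degenerates.
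\item[(ii)] If $\Phi$ takes values in vector bundles on a complex manifold and $C$
degenerates over a dense open set, then $C$ degenerates.
\item[(iii)] If $C$ degenerates and $\Phi\to\Phi''$ is surjective, then $C''$
degenerates.
\item[(iv)] If $C$ degenerates and $\Phi'\to\Phi$ is injective, then
$\cH^k(C')\to\cH^k(C)$ is injective, and its image induces the subsheaf
$\Phi'(\bG^{k-q,q})$ of $\Gr_q^W\cH^k(C)$.
\end{itemize}
\end{lem}

\begin{proof}
By semisimplicity, $\bH^{\bullet,q}$ is the direct sum of its cohomology and a
contractible complex. This gives (i). For (ii), use induction on $r$: the map
$d_r$ takes values in a vector bundle and vanishes on a dense open set. For (iii)
and (iv), the map on $E_2$ is surjective, respectively injective, by (i). So
$d_r=0$ for $C''$, respectively $C'$, again by induction on $r$. In case (iv),
the map $\cH^k(C')\to\cH^k(C)$ therefore induces the inclusion
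$\Phi'(\bG^{k-q,q})\subset\Phi(\bG^{k-q,q})$ on $\Gr^W_q$. A morphism of finitely
filtered objects which is injective on the graded pieces is injective and strict.
\end{proof}

\begin{lem}[D\'ecalage]\label{dec}
Let $(K,\partial)$ be a complex of vector spaces with a finite increasing
filtration $P$ whose spectral sequence degenerates at $E_2$. Define subcomplexes by
\[
M_mK^q=\{x\in P_{m-q}K^q\mid \partial x\in P_{m-q-1}K^{q+1}\}.
\]
Then $H^q(M_mK)\to H^q(K)$ is injective with image $P_{m-q}H^q(K)$.
\end{lem}

\begin{proof}
The cocycles of $M_mK^q$ are those of $P_{m-q}K^q$, which gives the image.
Suppose that such a cocycle is $\partial y$, with $y\in P_{m-q+r}$ and $r\ge2$.
Since $d_r,d_{r+1},\dots$ vanish, $y$ is congruent to a cocycle modulo
$P_{m-q+r-1}$. Subtracting this cocycle lowers $r$. Thus we can take
$y\in P_{m-q+1}$, and then $y\in M_mK^{q-1}$.
\end{proof}

\section{Admissibility for simple normal crossing pairs}\label{s4}

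In this section we work in the situation of Theorem \ref{main}.

\begin{say}[Total complexes]\label{total}
Let $K$ be a system of complexes of sheaves on the $T_I$, with compatible
pull-back maps for $T_I\to T_J$ ($J\subset I$). Take Godement resolutions, push
them forward to $Y$, and form the total complex $C(K)$ with the Mayer--Vietoris
differential. This construction is exact in $K$. Let $L^pC(K)$ be the part coming
from $Z_p,Z_{p+1},\dots$. Then $E_1^{p,q}=R^qf_{p*}K$, where $f_p:Z_p\to Y$.
We apply \ref{type} to
\[
\bH^{p,q}=(R^qf_{p*}\bQ)|_{Y^*},
\]
which lies in $\mathbf P_q$ by the monodromy theorem.
\end{say}

\begin{prop}\label{vmhs}
$\bV^k$ underlies a graded polarizable variation of mixed Hodge structure with
$\Gr_q^W\bV^k=\bG^{k-q,q}$. Over $Y^*$, the complex $C(\cO)$ degenerates, and
there is a natural surjection
\[
\rho:\bV^k\otimes\cO_{Y^*}\longrightarrow R^kf_*\cO_X(-D)|_{Y^*}
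\]
which preserves $W$ and has kernel $F^1$.
\end{prop}

\begin{proof}
We work over $Y^*$. By Lemma \ref{MV}, $\bV^k=\cH^k(C(\bQ))$. This is a local
system because the $E_1$-terms are. The stalk of the spectral sequence at $y$ is
the weight spectral sequence $H^q(Z_{p,y})\Rightarrow H^{p+q}(X_y,D_y)$. It
degenerates at $E_2$ since the $Z_{p,y}$ are smooth and projective
\cite[8.1.9]{D3}.

Let $\Omega=\Omega^\bullet_{Z_\bullet/Y}$, and let $F^a\Omega$ consist of the
forms of degree at least $a$. By the relative Poincar\'e lemma, $C(\Omega)$
degenerates and $\cH^k(C(\Omega))=\bV^k\otimes\cO_{Y^*}$. The complex
$C(F^a\Omega)$ is of type $\bH\mapsto F^a(\bH\otimes\cO_{Y^*})$. By Lemma
\ref{key} (iv), the sheaves $F^a=\cH^k(C(F^a\Omega))$ form a filtration of
$\bV^k\otimes\cO_{Y^*}$ which induces the Hodge filtration on each
$\bG^{k-q,q}$. On each fiber we obtain Deligne's mixed Hodge structure. The
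statements on $C(\cO)$ and $\rho$ follow from $\cO=\Omega/F^1\Omega$,
Lemma \ref{key} (iii), (iv), and Lemma \ref{MV}.

As in \cite{KO}, the flat connection is the connecting homomorphism of
\[
0\to f_p^*\Omega^1_Y\otimes\Omega[-1]\to
\Omega^\bullet_{Z_p}/(f_p^*\Omega^2_Y\wedge\Omega^{\bullet-2}_{Z_p})\to\Omega\to0,
\]
because the latter satisfies the Leibniz rule and kills $\bV^k$. Restricting this
sequence to degrees at least $a$ gives $\nabla F^a\subset\Omega^1_Y\otimes F^{a-1}$.
\end{proof}

\begin{say}[Steenbrink's complex]\label{Acx}
Let $h:S\to\Delta$ be a projective morphism from a complex manifold, smooth over
$\Delta^*$, such that $B=h^{-1}(0)_{\rm red}$ is a simple normal crossing divisor.
Put $\theta=dt/t$. The relative logarithmic de Rham complex $\Lambda$ is defined
by the exact sequence
\begin{equation}\label{GM}
0\to\Lambda[-1]\xrightarrow{\ \theta\wedge\ }\Omega^\bullet_S(\log B)\to\Lambda\to0 .
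\end{equation}
Let $\Omega^n_{\le j}\subset\Omega^n_S(\log B)$ be generated by the forms with at
most $j$ logarithmic factors. Put
\[
A^n=\bigoplus_{j\ge0}\Omega_S^{n+1}(\log B)/\Omega^{n+1}_{\le j},
\]
and write $[\omega]_j$ for the class of $\omega$ in the $j$-th summand. Define
\begin{gather*}
\partial[\omega]_j=-[d\omega]_j-[\theta\wedge\omega]_{j+1},\qquad
\nu[\omega]_j=[\omega]_{j+1},\\
\pi(\omega)=[\omega]_0,\qquad \sigma(\omega)=\pi(\theta\wedge\omega).
\end{gather*}
Let $P_rA$ be spanned by the $[\omega]_j$ with $\omega\in\Omega^\bullet_{\le r+2j+1}$.
Then $(A,\partial,P)$ is a filtered complex of $h^{-1}\cO_\Delta$-modules killed
by $t$. The maps $\nu:A\to A$ and $\sigma:\Lambda\to A$ are morphisms of
complexes, $\nu P_r\subset P_{r-2}$, and
\begin{equation}\label{homotopy}
\partial\pi+\pi d=-\nu\sigma .
\end{equation}
All this is immediate from the formulas, and is compatible with pull-back by
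morphisms over $\Delta$.
\end{say}

We quote the following theorem on a single such $h$.

\begin{thm}[Steenbrink]\label{St}
Put $\bH^q=(R^qh_*\bQ)|_{\Delta^*}$.
\begin{itemize}
\item[(i)] $R^qh_*\Lambda=\lo\bH^q$, and the connecting homomorphism of
\eqref{GM} is $\nabla_{t\,d/dt}$. The sheaves $R^qh_*\Lambda^a$ are locally free.
Consequently $R^qh_*F^a\Lambda=F^a(\lo\bH^q)$ and $R^qh_*\cO_S=\lambda(\bH^q)$.
\item[(ii)] Suppose that all $\bH^q$ have unipotent monodromy. Then $\sigma$
induces $\lo\bH^q(0)\simeq H^q(B,A)$. The spectral sequence of
$(R\Gamma(B,A),P)$ degenerates at $E_2$, and $P$ induces on $H^q(B,A)$ the
monodromy filtration of $\nu$ centered at $0$.
\end{itemize}
\end{thm}

For (i), see \cite[(2.18), (2.20)]{St1} and \cite[(2.11)]{St2}. Its last sentence
holds because a spectral sequence of vector bundles which degenerates at $E_1$
over $\Delta^*$ does so over $\Delta$. For (ii), see \cite[\S4 and (5.9)]{St1};
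the proof of the last assertion is completed in \cite[4.2]{Sa} and \cite{GN}.

\begin{say}[Models over a disc]\label{models}
Let $\overline Y$ be any compactification of $Y$, and extend $f$ to a projective
morphism $\overline X\to\overline Y$. Let $\gamma:\Delta\to\overline Y$ be
holomorphic with $\gamma(\Delta^*)\subset Y^*$. For $I\in\mathcal I$ we construct
$S_I\to\Delta$ as in \ref{Acx}, extending $T_I\times_Y\Delta^*$, by induction on
$|I|$. Take the closure of $T_I\times_Y\Delta^*$ in the fiber product over
$\Delta$ of $\overline X\times_{\overline Y}\Delta$ and of all $S_J$ with
$J\subsetneq I$, $J\in\mathcal I$. Let $S_I$ be a projective log resolution of
this closure and its central fiber which is an isomorphism over $\Delta^*$.

The resulting maps $S_I\to S_J$ are compatible, since they are so over
$\Delta^*$. Hence the construction of \ref{total} applies to the $S_I$, and gives
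filtered complexes $C_\gamma(K)$ on $\Delta$. Their types refer to
$\gamma^*\bH^{\bullet,q}$. If $\gamma(0)\in Y$, we also have compatible maps
$S_I\to T_I$ over $\gamma$.
\end{say}

\begin{lem}\label{disc}
Put $\bV=\gamma^*\bV^k$. Then $C_\gamma(\Lambda)$ degenerates,
$\cH^k(C_\gamma(\Lambda))=\lo\bV$ compatibly with $W$, and all
$\Gr_F^a\Gr_q^W(\lo\bV)$ are locally free. Moreover
$\Gr^W_q\cH^k(C_\gamma(\cO))=\lambda(\Gr_q^W\bV)$.
\end{lem}

\begin{proof}
By Theorem \ref{St} (i), $C_\gamma(\Lambda)$ is of type $\bH\mapsto\lo\bH$. It
degenerates over $\Delta^*$, hence over $\Delta$ by Lemma \ref{key} (ii). So
$\cH^k(C_\gamma(\Lambda))$ is a vector bundle with graded pieces
$\lo(\Gr^W_q\bV)$. The sequence \eqref{GM} gives it a logarithmic connection
which preserves $W$ and extends the flat connection of $\bV$. The eigenvalues of
the residue are those on the graded pieces, so they lie in $[0,1)$. This
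identifies the bundle with $\lo\bV$.

By Lemma \ref{key} (iv), the sheaves $\cH^k(C_\gamma(F^a\Lambda))$ filter
$\lo\bV$ and induce the subbundles $F^a(\lo(\Gr_q^W\bV))$ on the graded pieces.
They are therefore subbundles extending $F$, and the local freeness follows. The
last assertion is Lemma \ref{key} (iii) and (i).
\end{proof}

\begin{thm}\label{admissible}
$\bV^k$ is admissible with respect to any compactification of $Y$.
\end{thm}

\begin{proof}
Let $\gamma$ be as in \ref{models} and put $\bV=\gamma^*\bV^k$. The monodromies of
the $\gamma^*\bH^{p,q}$, and hence of $\bV$, are quasi-unipotent. By Remark
\ref{reduce} we may assume that all of them are unipotent. Then Lemma \ref{disc}
gives condition (a) of Definition \ref{adm}. We prove (b), using Section \ref{s3}
for the categories of pure variations with unipotent monodromy.

\setcounter{step}{0}
\begin{step}[The residue]
We view $C_\gamma(A)$, which is supported at $0$, as a complex of vector spaces.
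By Theorem \ref{St} (ii) it is of type $\bH\mapsto\lo\bH(0)$, and
$\sigma:C_\gamma(\Lambda)\to C_\gamma(A)$ induces the surjection
$\lo\bH\to\lo\bH(0)$. By Lemma \ref{key} (iii), $C_\gamma(A)$ degenerates. Thus
\[
\sigma:\lo\bV(0)\longrightarrow\cH^k(C_\gamma(A))
\]
is bijective on each $\Gr^W_q$, and so is a filtered isomorphism.

Represent a germ of $\lo\bV$ by a cochain $\omega$ of
$C_\gamma(\Omega^\bullet(\log B))$ with $d\omega=\theta\wedge\eta$. Then $\eta$
represents its derivative by $\nabla_{t\,d/dt}$. The identity \eqref{homotopy}
persists on total complexes, with the usual sign rule for the odd operators $\pi$
and $\theta\wedge$. It gives
\[
\sigma\eta=\pi d\omega=-\nu\sigma\omega-\partial\pi\omega .
\]
So the residue corresponds to $-\nu$. The same calculation applies to each $S_I$
separately.
\end{step}

\begin{step}[The filtration]
The complex $C_\gamma(A)$ is the total complex of the Godement complexes $K_I$
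computing $R\Gamma(S_I,A)$. Form $M_mK_I$ from $P$ as in Lemma \ref{dec}, using
the degree and the differential of $K_I$. The pull-back maps preserve $P$, hence
$M$. Therefore the $M_mK_I$ make up a subcomplex $M_mC_\gamma(A)$, and
$\nu M_m\subset M_{m-2}$.

For $\bH$ of weight $q$, let $\Phi_m(\bH)\subset\lo\bH(0)$ be the $m$-th step of
the monodromy filtration centered at $q$. This is an additive subfunctor. By Lemma
\ref{dec} and Theorem \ref{St} (ii), $M_mC_\gamma(A)$ is of type $\Phi_m$. By
Lemma \ref{key} (iv), the subspaces
\[
M_m=\cH^k(M_mC_\gamma(A))\subset\lo\bV(0)
\]
induce $\Phi_m(\Gr^W_q\bV)$ on $\Gr_q^W$. Since $\nu M_m\subset M_{m-2}$, they
form the relative monodromy filtration.\qedhere
\end{step}
\end{proof}

\section{Semipositivity and direct images in the pure case}\label{s5}

\begin{say}[The Hodge norm]\label{norm}
In the situation of \ref{can}, let $\bH\in\mathbf P_q$ and fix a polarization.
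We abbreviate $\Gr_F^0(\bH\otimes\cO)$ to $\Gr_F^0\bH$. Near a point of $\Sigma$
put $\tau=t_1\cdots t_r$ and $\ell=-\log|\tau|$. We quote two properties of the
Hodge norm.
\begin{itemize}
\item[(a)] If $v$ is a local holomorphic section of $\Gr_F^0\bH$, then $\log|v|$
is plurisubharmonic. This is the curvature formula \cite[Theorem 5.2]{G}.
\item[(b)] For any polarized variation with unipotent local monodromies, a local
section of the canonical extension has norm $O(\ell^c)$ for some $c>0$
\cite[Theorem 5.21]{CKS}.
\end{itemize}
By (b) and \eqref{kummer}, sections of $\lo\bH$, and hence of $\lambda(\bH)$, have
norm $O(\ell^c)$. Likewise, sections $w$ of $\lambda(\bH)^*\subset\up(\bH^*)$ satisfy
\begin{equation}\label{dualbound}
|w|=O\bigl(|\tau|^{-1+1/m}\,\ell^c\bigr),
\end{equation}
where we can take $m=1$ if the local monodromies are unipotent.
\end{say}

\begin{lem}\label{bounded}
The Hodge norm of a local section $v$ of $\lambda(\bH)$ is locally bounded on $Y$.
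\end{lem}

\begin{proof}
For $\varepsilon>0$, the function $\log|v|+\varepsilon\log|\tau|$ is
plurisubharmonic off $\Sigma$ and tends to $-\infty$ along $\Sigma$. It is
therefore plurisubharmonic near a small closed coordinate polydisc, on which it
is bounded by its maximum over the distinguished boundary. That torus is a compact
subset of $Y^*$. Let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{nef}
If $Y$ is a smooth complete variety and $\bH\in\mathbf P_q$ has unipotent local
monodromies, then $\lambda(\bH)^*$ is semipositive.
\end{prop}

\begin{proof}
We use Demailly's criterion \cite[Proposition 3.7 and Corollary 6.4]{Dem}: a line
bundle on a compact complex manifold is nef if it has a singular metric whose
local weights are plurisubharmonic with zero Lelong numbers.

Let $\mu:\mathbb P(\lambda(\bH)^*)\to Y$ be the projection. Then $\cO(-1)$ is a
subbundle of $\mu^*\lambda(\bH)=\lambda(\mu^*\bH)$. For a local generator $v$ of
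$\cO(-1)$, the function $\varphi=\log|v|$ is a weight of the dual metric on
$\cO(1)$. It is plurisubharmonic off $\mu^{-1}(\Sigma)$ and locally bounded above
by Lemma \ref{bounded}, so it extends plurisubharmonically. Choose a local section
$w$ of $\mu^*\lambda(\bH)^*$ with $\langle w,v\rangle=1$. By \eqref{dualbound},
\[
\varphi\ge-\log|w|\ge-c\log\ell-O(1).
\]
Along a line through $x\in\mu^{-1}(\Sigma)$ not contained in that divisor, we have
$\ell=O(-\log|z-x|)$. Hence the Lelong number
$\liminf_{z\to x}\varphi(z)/\log|z-x|$ is zero. Elsewhere $\varphi$ is smooth.
\end{proof}

\begin{say}[Square integrable sections]\label{L2}
Let $Y$ be a smooth variety and $j:Y^\circ\to Y$ a dense Zariski open subset of
$Y^*$. For a polarized variation $\bH$ on $Y^\circ$ with $F^0=\bH\otimes\cO$, let
\[
L^2(\bH)\subset j_*(\Gr_F^0\bH)^*
\]
be the sheaf of holomorphic sections whose norm is locally square integrable on $Y$.

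A morphism $\bH_1\to\bH_2$ is a flat section of type $(0,0)$ of
$\mathcal Hom(\bH_1,\bH_2)$. Its Hodge norm is given by the flat polarization, so
it is constant. Hence $L^2$ is a contravariant functor, independent of the
polarizations. It takes injections to surjections, because injections split.
\end{say}

\begin{lem}\label{L2can}
If $\bH\in\mathbf P_q$, then $L^2(\bH|_{Y^\circ})=\lambda(\bH)^*$.
\end{lem}

\begin{proof}
Sections of $\lambda(\bH)^*$ are locally square integrable by \eqref{dualbound}.
Conversely, let $w$ be a section of $L^2(\bH|_{Y^\circ})$ and $v$ a local section
of $\lambda(\bH)$. By Lemma \ref{bounded}, the holomorphic function
$\langle w,v\rangle$ is locally square integrable. It therefore extends across
$Y\setminus Y^\circ$.
\end{proof}

\begin{prop}[{cf.~\cite[Theorem 2.6]{Ko2}, \cite[Theorem 1]{N}}]\label{KN}
Let $g:T\to Y$ be a projective surjective morphism of smooth irreducible varieties
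which is smooth over $Y^*$. Put $\bH=(R^qg_*\bQ)|_{Y^*}$. Then the natural
isomorphism over $Y^*$ extends to $R^qg_*\cO_T\simeq\lambda(\bH)$.
\end{prop}

\begin{proof}
An extension is unique, so we may assume that $Y$ is affine, and also that
$\dim Y>0$. Put $n=\dim T-\dim Y$. Koll\'ar's theorem
\cite[Theorem 2.1 (i)]{Ko1}, applied to a smooth projective compactification of
$g$, says that every $R^ig_*\omega_{T/Y}$ is torsion-free. In particular these
sheaves vanish for $i>n$. By Grothendieck duality, it suffices to prove that
Serre duality over $Y^*$ extends to
\[
R^{n-q}g_*\omega_{T/Y}\simeq\lambda(\bH)^*\qquad\text{for each } 0\le q\le n .
\]

Choose $T=T^0\supset T^1\supset\dots\supset T^{n-q}=S$, each a general,
sufficiently ample divisor in the preceding one. They are smooth and irreducible,
and map onto $Y$. By Serre vanishing, the adjunction sequences give surjections
$R^{i-1}g_*\omega_{T^{a+1}}\to R^ig_*\omega_{T^a}$ for $i\ge1$. Composing them,
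we obtain a surjection
\[
\phi:g_*\omega_{S/Y}\longrightarrow R^{n-q}g_*\omega_{T/Y}.
\]
Let $Y^\circ\subset Y^*$ be a dense Zariski open set over which all $T^a$ are
smooth, and put $\bH_S=(R^qg_*\bQ_S)|_{Y^\circ}$. Over $Y^\circ$, the map $\phi$
is, up to a nonzero constant, dual to $\Gr_F^0$ of the restriction
$\bH|_{Y^\circ}\to\bH_S$. This restriction is injective by the weak Lefschetz
theorem.

The fibers $S_y$ have dimension $q$, and the squared Hodge norm of
$\alpha\in H^0(\omega_{S_y})$ is a constant times
$\int_{S_y}|\alpha\wedge\overline\alpha|$. A holomorphic form of top degree on $S$
extends across a proper analytic subset if and only if it is locally square
integrable. Fubini's theorem and the properness of $g$ thus give
$g_*\omega_{S/Y}=L^2(\bH_S)$.

Being torsion-free, $R^{n-q}g_*\omega_{T/Y}$ is a subsheaf of
$j_*((\Gr_F^0\bH)^*|_{Y^\circ})$. As $\phi$ is surjective, this subsheaf is the
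image of $L^2(\bH_S)$. The image is $L^2(\bH|_{Y^\circ})$ by \ref{L2}, and this
is $\lambda(\bH)^*$ by Lemma \ref{L2can}.
\end{proof}

\section{Higher direct images for simple normal crossing pairs}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) is Proposition \ref{vmhs} together with Theorem \ref{admissible}.
Put $\cE^k=R^kf_*\cO_X(-D)$. By Lemma \ref{MV}, $\cE^k=\cH^k(C(\cO))$ on all of $Y$.

\setcounter{step}{0}
\begin{step}[Local freeness and semipositivity]
By Proposition \ref{KN}, $E_1^{p,q}(C(\cO))=\lambda(\bH^{p,q})$. These
identifications commute with $d_1$, because they do so over $Y^*$. So $C(\cO)$ is
of type $\lambda$. It degenerates by Proposition \ref{vmhs} and Lemma
\ref{key} (ii). Therefore
\begin{equation}\label{graded}
\Gr_q^W\cE^k=\lambda(\Gr_q^W\bV^k),
\end{equation}
and every $\cE^k$ is locally free. Since $X$ is Gorenstein, Grothendieck duality
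now gives
\begin{equation}\label{dual}
R^if_*\omega_{X/Y}(D)\simeq(\cE^{d-i})^* .
\end{equation}
This bundle is a successive extension of the bundles $\lambda(\Gr_q^W\bV^{d-i})^*$.
If $\bV^{d-i}$ has unipotent local monodromies, so do its graded pieces. Thus (4)
follows from Proposition \ref{nef}.
\end{step}

\begin{step}[Extension of $\rho$]
We show that the map $\rho$ of Proposition \ref{vmhs} extends to
$\lo\bV^k\to\cE^k$. Both sheaves are locally free. By Hartogs' theorem, it is
enough to work near a smooth point of $\Sigma$, in coordinates $(t,z)$ with
$\Sigma=(t=0)$.

Fix $z$ and put $\gamma(t)=(t,z)$. Since $\gamma$ is transversal to $\Sigma$, the
functor $\gamma^*$ commutes with lower canonical extensions, and hence with
$\lambda$. The maps $S_I\to T_I$ of \ref{models} induce a morphism
\[
\beta:\gamma^*\cE^k\longrightarrow\cH^k(C_\gamma(\cO))
\]
which preserves $W$. By \eqref{graded} and Lemma \ref{disc}, $\Gr_q^W\beta$ is an
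endomorphism of the vector bundle $\lambda(\gamma^*\Gr_q^W\bV^k)$. It is the
identity over $\Delta^*$, hence everywhere. So $\beta$ is an isomorphism.

Over $\Delta^*$, the composite $\beta\circ\gamma^*\rho$ is the map
\[
\gamma^*(\lo\bV^k)=\cH^k(C_\gamma(\Lambda))\longrightarrow\cH^k(C_\gamma(\cO))
\]
induced by $\Lambda\to\cO$, which is defined on all of $\Delta$. Hence
$\gamma^*\rho$ is holomorphic at $0$. This holds for every $z$. So the Laurent
expansion in $t$ of the matrix of $\rho$ has no negative terms, and $\rho$ extends.
\end{step}

\begin{step}[Canonical extensions]
The extended map $\rho:\lo\bV^k\to\cE^k$ preserves the subbundles $W_q$, and
induces on $\Gr_q^W$ the projection
$\lo(\Gr_q^W\bV^k)\to\lambda(\Gr_q^W\bV^k)$. Indeed, both statements hold over
$Y^*$. Hence $\rho$ is surjective. Its kernel is a subbundle extending $F^1$, so
it is $F^1(\lo\bV^k)$. This proves (2).

Dualizing and using \eqref{dual}, we identify $R^if_*\omega_{X/Y}(D)$ with
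$(\Gr_F^0(\lo\bV^{d-i}))^*$. This is the subbundle of
$(\lo\bV^{d-i})^*=\up((\bV^{d-i})^*)$ which extends
$(\Gr_F^0(\bV^{d-i}\otimes\cO_{Y^*}))^*$. This proves (3).\qedhere
\end{step}
\end{proof}

\begin{rem}
Step 1 uses nothing from Section \ref{s4} after Proposition \ref{vmhs}. Thus the
local freeness and the semipositivity, which form \cite[Theorem 1.1]{FF1}, are
obtained without Steenbrink's theorem and without admissibility.
\end{rem}

\end{document}
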